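# The Page curve of an arbitrary subspace and entanglement in Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random states are a standard model of thermalization and black hole evaporation, but exact formulas for their entanglement require the constraints to split the Hilbert space into blocks. We remove this restriction. For a random state in any subspace, and for any bipartition, we prove that the average entanglement entropy equals $\langle\min(K_A,K_B)\rangle$ to within two bits. Here $K_A$ and $K_B$ are the modular Hamiltonians of the averaged reduced states. The same formula gives the long-time average of the entropy for any initial state and any Hamiltonian with non-degenerate gaps, so randomness need not be postulated. In Fock space we sharpen the bounds, and obtain with vanishing error the Page curve of any set of modes of a scalar field in any dimension. For a massless scalar in two dimensions with entropy $S$, the top of the curve is $S/2-0.3238\sqrt S-\frac14\log S-0.3627+o(1)$.

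## 1 Introduction and summary of results

### 1.1 Quantum thermalization and the Page curve

An evaporating black hole and an isolated gas pose the same puzzle: a state that stays pure must come to look thermal. Entanglement explains how. If the Hilbert space is $\mathcal H_A\otimes\mathcal H_B$, the entropy

$$S_{\rm E}=-{\rm Tr}\,\rho_A\log\rho_A \tag{1.1}$$

of a small part can be thermal although the total entropy vanishes. As $A$ grows, purity forces $S_{\rm E}$ to turn around. Page [2] obtained this curve for states drawn uniformly from the whole Hilbert space.

Physical states obey conservation laws. Magán and Vandoren [1] therefore drew the state from a subspace of Fock space with fixed energy and charges. They expressed the entropy of the averaged reduced density matrix through constrained multiplicities, and found deviations from thermality of order $1/S$ for subsystems of small energy. Joining the thermal entropies of the low and high momentum modes of a scalar field, they obtained a Page curve with maximum $S/2$ at the momentum $T\log2$.

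Later work has taken three directions.

- **Block subspaces.** Bianchi and Donà [3] found the exact average for subspaces $\bigoplus_j\mathcal H_A^j\otimes\mathcal H_B^j$. Their formula has been expanded through order one for lattices of identical sites [6], and for two particle species on a lattice [7].
- **The turning point.** A correction of order $\sqrt S$ was found by Vidmar and Rigol [4]. Murthy and Srednicki [5] related it to the heat capacity, using a banded random matrix ansatz that leaves an area term undetermined.
- **Competing extremal surfaces.** In holography it was argued that one should average the smaller of two fluctuating areas [8, 9]. Cheng, Lancien, Penington, Walter and Witteveen [10] proved such a rule for random tensor networks, under asymptotic assumptions on the spectra and with a logarithmically growing error in the entropy.

Block structure is special. It is lost for an energy window with incommensurate frequencies, and for an energy shell of a Hamiltonian that couples $A$ to $B$. Moreover, the general equilibration theorems for actual dynamics [11] concern small subsystems, while large ones have been treated by an approximation for Rényi entropies [13]. This leaves three questions:

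- What is the Page curve of an arbitrary subspace?
- Can it be derived from unitary evolution, without assuming a random state?
- What is it in a field theory, up to terms that vanish in the thermodynamic limit?

### 1.2 Summary of results

Square brackets denote the average over states. Let $\sigma=[\,|\Psi\rangle\langle\Psi|\,]$, $K_A=-\log\sigma_A$ and $K_B=-\log\sigma_B$. Our main result, Theorem 1, is

$$\Big|\,[S_{\rm E}]-{\rm Tr}\,\sigma\min\big(K_A\otimes1,\,1\otimes K_B\big)\Big|\le\log4 . \tag{1.2}$$

It holds for every subspace and every bipartition, with no thermodynamic limit and no assumption on the spectra. The idea of placing the minimum inside the average comes from [5, 8–10]. To our knowledge, its validity for all subspaces and the dimension-independent error are new.

The proof uses only two moments of the ensemble. Hence (1.2) also holds for the long-time average under any Hamiltonian with non-degenerate gaps, which answers the second question.

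For the third question, Theorem 2 gives sharper bounds when $\sigma$ is diagonal in the Fock basis. Theorem 3 evaluates them for scalar fields, uniformly in the set of modes, and includes energy windows to which the formula of [3] does not apply.

## 2 Typical entanglement and modular Hamiltonians

### 2.1 Random states and unitary evolution

We take $\mathcal H_A$ and $\mathcal H_B$ finite dimensional. No bound below depends on the dimensions. For a free field in a box at bounded energy, only finitely many Fock states occur, so no regulator is needed.

Let $\rho=|\Psi\rangle\langle\Psi|$ be a random pure state with mean $\sigma$. We assume only that

$$\big[\,|{\rm Tr}\,O(\rho-\sigma)|^2\big]\le{\rm Tr}\,(\sigma O\sigma O^\dagger)\qquad\text{for every operator }O. \tag{2.1}$$

This inequality is familiar from the theory of equilibration [11]. It holds in three cases.

**Haar states in a subspace.** If $\Pi$ projects on a subspace of dimension $\Omega$, then $\sigma=\Pi/\Omega$ and

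$$\big[\,|{\rm Tr}\,O\rho|^2\big]=\frac{|{\rm Tr}\,\Pi O|^2+{\rm Tr}\,\Pi O\Pi O^\dagger}{\Omega(\Omega+1)}\le|{\rm Tr}\,\sigma O|^2+{\rm Tr}\,\sigma O\sigma O^\dagger .$$

**Random phases.** For any $\sigma=\sum_np_n|n\rangle\langle n|$, take $|\Psi\rangle=\sum_n\sqrt{p_n}\,e^{i\theta_n}|n\rangle$ with independent uniform phases. The left side of (2.1) is then $\sum_{m\ne n}p_mp_n|O_{mn}|^2$. The right side is the same sum with the diagonal included.

**Unitary evolution.** Any trajectory can be written as $\sum_n\sqrt{p_n}\,e^{-iE_n\tau}|n\rangle$ with distinct energies $E_n$. Let $[\cdot]$ be the infinite-time average, so that $\sigma$ is the diagonal ensemble. If the gaps $E_m-E_n$ with $m\neq n$ are distinct, the variance is the same as for random phases [11, 12].

### 2.2 The generic formula

The operators $\sigma_A\otimes1$ and $1\otimes\sigma_B$ commute with each other, though in general not with $\sigma$. Measuring both in the state $\sigma$ gives two positive random numbers $a$ and $b$, with

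$$\langle F(a,b)\rangle={\rm Tr}\,\sigma\,F(\sigma_A\otimes1,\,1\otimes\sigma_B).$$

We write $K_A=-\log a$, $K_B=-\log b$, and

$$\mathcal M=\langle\min(K_A,K_B)\rangle,\qquad g(r)=(1+r)\log(1+r)-r\log r .$$

**Theorem 1.** *Every ensemble obeying (2.1) satisfies*

$$\langle K_A\rangle-\langle g(b/a)\rangle\;\le\;[S_{\rm E}]\;\le\;-\langle\log(a+b)\rangle+\log4 . \tag{2.2}$$

*In particular $|[S_{\rm E}]-\mathcal M|\le\log4$. The upper bound holds for every ensemble with mean $\sigma$, whether or not it obeys (2.1).*

The proof is in Appendix A. If each non-zero gap occurs at most $\kappa$ times, the right side of (2.1) acquires a factor $\kappa$, by the Cauchy–Schwarz inequality. The lower bound then drops by $\log\kappa$.

Some error of order one is unavoidable, because Page's result for two equal large factors is $\mathcal M-\frac12$. We do not claim that $\log 4$ is optimal. The theorem has three immediate consequences.

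**Entropy of the average.** Concavity gives $[S_{\rm E}]\le\langle K_A\rangle=S(\sigma_A)$. The quantity $S(\sigma_A)$ used in [1] therefore exceeds the true average by at most $\langle g(b/a)\rangle$, which is small when $b/a$ is.

**The usual Page rule.** Since $\mathcal M=\frac12\langle K_A+K_B\rangle-\frac12\langle|K_A-K_B|\rangle$,

$$0\le\min\{S(\sigma_A),S(\sigma_B)\}-[S_{\rm E}]\le\tfrac12\sqrt{{\rm Var}(K_A-K_B)}+\log4 . \tag{2.3}$$

The variance term cannot be dropped, as the incompressible states of [9] illustrate. Take the subspace $(|0\rangle\otimes\mathbb C^q)\oplus(\mathbb C^q\otimes|0\rangle)$, with $|0\rangle\perp\mathbb C^q$. Both averaged states have entropy $\log2+\frac12\log q$. Yet every state has Schmidt rank at most two, and $\mathcal M=\log2$.

**Maximal entanglement.** The entanglement of assistance $E_a(\sigma)$ is the largest value of $[S_{\rm E}]$ among all ensembles with mean $\sigma$. It is known that $E_a(\sigma^{\otimes n})/n$ tends to $\min\{S(\sigma_A),S(\sigma_B)\}$ [14]. Random phases are available for every $\sigma$, so Theorem 1 gives the single-copy statement

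$$|E_a(\sigma)-\mathcal M|\le\log4\qquad\text{for every bipartite state }\sigma . \tag{2.4}$$

The left side of (2.2) is also at least $-\langle\log(a+b)\rangle-1$. Evolution with non-degenerate gaps thus produces, on average, within $1+\log4$ of the most entanglement that its diagonal ensemble allows.

### 2.3 Fock space and multiplicities

Suppose now that $\sigma=\sum p_{i\alpha}|i,\alpha\rangle\langle i,\alpha|$, where $i$ and $\alpha$ list the occupation numbers in $A$ and $B$. Then $a$ and $b$ are the marginals $a_i$ and $b_\alpha$.

Consider a subspace spanned by any $\Omega$ Fock states. Let $\Omega(i)$ and $\Omega(\alpha)$ count those with given $i$ or given $\alpha$. Then

$$\mathcal M=\frac1\Omega\sum_{(i,\alpha)}\log\frac{\Omega}{\max\{\Omega(i),\Omega(\alpha)\}} , \tag{2.5}$$

where the sum runs over the allowed states. The generic formula of [1] is (2.5) with $\Omega(i)$ in place of the maximum. This one change extends it across the whole Page curve, for constraints that need not be sharp or additive.

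In this setting the bounds can be tightened. Write $\eta(x)=-x\log x$.

**Theorem 2.** *Let $\sigma$ be diagonal in a product basis and let (2.1) hold. For any set $P$ of labels $i$, put $\pi_\alpha=b_\alpha^{-1}\sum_{i\notin P}p_{i\alpha}$. Then*

$$-\langle\log(a+b)\rangle\le[S_{\rm E}]\le\big\langle K_A1_{i\in P}+K_B1_{i\notin P}\big\rangle+\sum_\alpha b_\alpha\,\eta(\pi_\alpha). \tag{2.6}$$

This is also proved in Appendix A. In a narrow energy shell, the energy of $B$ almost determines that of $A$. We will use this to make the two sides of (2.6) meet.

## 3 Examples: scalar fields in a box

### 3.1 Entanglement of an arbitrary set of modes

Consider $N$ free real scalars of mass $m$ in a box of side $L$ in $d$ spatial dimensions, with Dirichlet conditions. The frequencies are $\omega_k=(m^2+\pi^2|k|^2/L^2)^{1/2}$, with $k\in\{1,2,\dots\}^d$. Put $x_k=\beta\omega_k$ and $\ell=L/\beta$. The thermodynamic limit is $\ell\to\infty$, with $N$ and $d$ fixed and $\beta m$ bounded.

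Let $\langle\cdot\rangle_\beta$ be the average in the Gibbs state $\rho_\beta$. For a set $X$ of modes, define $\xi_X=\beta(H_X-\langle H_X\rangle_\beta)$. The thermal entropy of $X$, and the second and third cumulants of $\xi_X$, are

$$S_X=\sum_{X}\Big(\frac{x}{e^{x}-1}-\log(1-e^{-x})\Big),\qquad C_X=\sum_Xc(x),\qquad\gamma_X=\sum_Xx\,c(x)\coth\frac x2 ,$$

with $c(x)=x^2/(4\sinh^2(x/2))$. Thus $C_X$ is the heat capacity. For the set of all modes we write $\xi$, $S_\beta$, $C$ and $\gamma$. Both $S_\beta$ and $C$ are of order $\ell^d$.

We take

$$\sigma=\rho_\beta\,\vartheta(\xi)/R,\qquad R=\langle\vartheta(\xi)\rangle_\beta , \tag{3.1}$$

in one of two settings.

- **(W) Energy window.** The function $\vartheta\ge0$ is fixed, smooth and compactly supported, with $\int\vartheta(u)du=1$ and $\int u\,\vartheta(u)du=0$. The dimension and mass are arbitrary, and $A$ is any set of modes.
- **(E) Exact energy**, as in [1]. Here $d=1$, $m=0$, the value of $\beta$ is fixed by $\langle H\rangle_\beta=E_{\rm T}$, and $\vartheta(u)=1_{u=0}/x_1$. Then $\sigma$ is microcanonical. For each field, $A$ consists of a bounded number of momentum intervals.

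The ensemble is any one with mean $\sigma$ that obeys (2.1). Random phases qualify, and so do Haar states in case (E).

An interacting evolution also qualifies. Add to $H$ the terms $\sum_j\lambda_jn_j+\sum_{j\le k}\lambda_{jk}n_jn_k$, and start from $\sum_{\mathbf n}\sqrt{\sigma_{\mathbf{nn}}}\,|\mathbf n\rangle$. Outside a null set of couplings, $E_{\mathbf n}+E_{\mathbf n'}=E_{\mathbf m}+E_{\mathbf m'}$ forces

$$\mathbf n+\mathbf n'=\mathbf m+\mathbf m',\qquad\mathbf{nn}^{\sf T}+\mathbf n'\mathbf n'^{\sf T}=\mathbf{mm}^{\sf T}+\mathbf m'\mathbf m'^{\sf T}.$$

These imply $\mathbf n-\mathbf n'=\pm(\mathbf m-\mathbf m')$, so the two pairs coincide. The gaps are therefore non-degenerate for almost all couplings, however weak.

To state the result, define

$$f=\frac{C_A}C,\qquad\Gamma=\frac{C_AC_B}C,\qquad\mu=\frac{f\gamma-\gamma_A}{2C},\qquad\gamma_*=(1-f)^3\gamma_A-f^3\gamma_B ,$$

$$\bar S_A=S_A+\mu+\frac{f+\log(1-f)}2,\qquad\bar S_B=S_B-\mu+\frac{1-f+\log f}2 .$$

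Let $\varphi$ be the standard normal density, and put $\Lambda(\zeta)=\zeta\,{\rm erf}(\zeta/\sqrt2)+2\varphi(\zeta)$.

**Theorem 3.** *In both settings, label the parts so that $S_A\le S_B$. If $S_A\le S_\beta/3$, then*

$$[S_{\rm E}]=\bar S_A+O(C^{-1/2}). \tag{3.2}$$

*Otherwise, with $\zeta=(\bar S_A-\bar S_B)/(2\sqrt\Gamma)$,*

$$[S_{\rm E}]=\frac{\bar S_A+\bar S_B}2-\sqrt\Gamma\,\Lambda(\zeta)+\Big(\frac{\gamma_*}{3\Gamma}+f-\frac12\Big)\zeta\,\varphi(\zeta)+O(C^{-1/2}\log^4C). \tag{3.3}$$

*The errors are uniform in $A$.*

The proof is in Appendix B. Formula (3.3) is symmetric in $A$ and $B$, and reduces to (3.2) once $|\zeta|\gg\sqrt{\log C}$. The shape of the window does not appear in it.

Several terms have precedents. The combination $\frac12(f+\log(1-f))$ appears in [4, 6], and the crossover function $\Lambda$ is equivalent to that of [5]. A cross term for unequal parts was found in [7], for lattices at exact particle number. What Theorem 3 adds is a proof that needs no block structure and covers all sets of modes at once.

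### 3.2 Massless scalar on a segment and the Page curve

Now take the model of [1], which is case (E) with $N=1$. Put $n=LE_{\rm T}/\pi$, and let $S=\pi\sqrt{2n/3}$ be the Cardy entropy. The standard expansion $\log Z=\pi^2/(6x_1)+\frac12\log(x_1/2\pi)+O(x_1)$ gives

$$S_\beta=S+\frac12\log\frac\pi{6S}+O(1/S),\qquad C=S+O(1). \tag{3.4}$$

Let $A$ contain the modes with momentum up to $p=v/\beta$. Replacing sums by integrals,

$$S_A=\frac{3S}{\pi^2}\Big(\frac{\pi^2}6+{\rm Li}_2(1-e^{-v})-{\rm Li}_2(e^{-v})\Big)+O(\log S),$$

$$f=\frac3{\pi^2}\Big(2\,{\rm Li}_2(1-e^{-v})-\frac{v^2}{e^v-1}\Big)+O(1/S).$$

The turning point is at $v=\log2$, as found in [1].

**Below the turning point.** The identity $x\,c\coth(x/2)=2c-xc'$ gives $\mu=3v\,c(v)/(2\pi^2)+O(1/S)$. For fixed $v<\log2$, therefore,

$$[S_{\rm E}]-S_A\;\longrightarrow\;\frac{3v\,c(v)}{2\pi^2}+\frac{f+\log(1-f)}2 . \tag{3.5}$$

For small $v$, the right side is $1/(2S)$ per mode. The $1/S$ deviations of [1] thus add up to a finite function of $p/T$.

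**The top of the curve.** At $v=\log2$ the fraction $f$ tends to

$$f_*=\frac12-\frac{6\log^22}{\pi^2}\approx0.2079 .$$

So the modes that carry half of the entropy carry only a fifth of the heat capacity.

Theorem 3 gives $[S_{\rm E}]\le\min(S_A,S_B)+O(1)$ for every cut, and $[S_{\rm E}]=S/2-O(\sqrt S)$ at $v=\log2$. The maximum therefore lies at $v-\log2=O(S^{-1/2})$, where $\zeta$ is bounded. In this range $f-f_*=O(|\zeta|S^{-1/2}+S^{-1}\log S)$, and (3.3) becomes

$$[S_{\rm E}]=\frac{S_\beta}2+\frac{1+\log\big(f_*(1-f_*)\big)}4-\sqrt{f_*(1-f_*)S}\;\Lambda(\zeta)+O(|\zeta|)+o(1).$$

For bounded $\zeta$, the difference $\Lambda(\zeta)-\sqrt{2/\pi}$ is comparable to $\zeta^2$. Adding one mode to $A$ changes $\zeta$ by $O(S^{-1/2})$. The maximum over cuts is thus the value at $\zeta=0$, up to $o(1)$. Using (3.4),

$$\max_p\,[S_{\rm E}]=\frac S2-\sqrt{\frac{2f_*(1-f_*)}\pi\,S}-\frac14\log S+\frac14\Big(1+\log\frac{\pi f_*(1-f_*)}6\Big)+o(1). \tag{3.6}$$

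The first term is the result of [1]. The others are all the corrections that survive the thermodynamic limit.

## 4 Conclusions

The average entanglement of a random state is fixed, to within two bits, by the joint distribution of two modular Hamiltonians. Our results are the following.

- The formula $\langle\min(K_A,K_B)\rangle$ holds for every subspace and every bipartition, including energy shells of interacting theories with a cutoff.
- It holds for the long-time average of any evolution with non-degenerate gaps. It also determines the entanglement of assistance of any state to within two bits.
- For scalar fields, the Page curve of any set of modes follows with vanishing error from three thermal cumulants.
- The deviation from thermality, of order $1/S$ for one mode, becomes of order one for a finite fraction of the modes and of order $\sqrt S$ at the turning point.

We see two directions for further work. The first concerns time scales: our dynamical statement is an infinite-time average, and does not say when the curve is reached. The second is to evaluate $\mathcal M$ beyond Theorem 3. Sharp windows with incommensurate frequencies, the large $N$ limit and spatial regions of cut-off interacting theories are all covered by Theorem 1. For them, the remaining problem is the equilibrium distribution of $K_A-K_B$.

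## A Average entanglement entropy from two moments

We use two representations of the entropy:

$$S_{\rm E}=\int_0^\infty\frac{dt}t\Big({\rm Tr}\frac{\rho_A}{1+t\rho_A}-\frac1{1+t}\Big)=\int_0^\infty\frac{dt}{t^2}\Big(\log\det(1+t\rho_B)-\log(1+t)\Big). \tag{A.1}$$

Both hold eigenvalue by eigenvalue, using ${\rm Tr}\,\rho=1$. The integrands are non-negative, so we may average under the integrals. The method is to compare $\rho$ with $\sigma$ separately at each $t$.

### A.1 Lower bounds

Let $Q$ be a fixed projector on $\mathcal H_B$. Put $\Psi'=Q\Psi$, $\rho'=Q\rho Q$ and $\sigma'=Q\sigma Q$. Replacing $O$ by $QOQ$ shows that (2.1) holds for $\rho'$ and $\sigma'$.

We have $\rho_A'\le\rho_A$, and $x/(1+tx)$ is increasing. Also, for any $G>0$ and any vector $\Phi$,

$$\langle\Psi'|G^{-1}|\Psi'\rangle\ge2\,{\rm Re}\langle\Phi|\Psi'\rangle-\langle\Phi|G|\Phi\rangle .$$

Choose $G=1+t\rho_A'\otimes1$ and $\Phi=W\Psi'$, with $W$ a fixed Hermitian operator. Since $\langle\Phi|\rho'_A\otimes1|\Phi\rangle=\|{\rm Tr}_A(W\rho')\|_2^2$, we obtain

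$${\rm Tr}\frac{\rho_A}{1+t\rho_A}\ge{\rm Tr}\frac{\rho'_A}{1+t\rho'_A}\ge{\rm Tr}\,\rho'(2W-W^2)-t\,\|{\rm Tr}_A(W\rho')\|_2^2 .$$

The matrix elements of ${\rm Tr}_A(W\rho')$ are ${\rm Tr}\,O\rho'$, with $O=(1\otimes|\alpha'\rangle\langle\alpha|)W$. Apply (2.1) to each of them and sum over $\alpha,\alpha'$. This gives

$$\Big[{\rm Tr}\frac{\rho_A}{1+t\rho_A}\Big]\ge{\rm Tr}\,\sigma'(2W-W^2)-t\,\|{\rm Tr}_A(W\sigma')\|_2^2-t\,{\rm Tr}\big((\sigma_A'\otimes1)W\sigma'W\big). \tag{A.2}$$

**Theorem 1.** Let $Q$ be the spectral projector on $t\sigma_B\le1$. Let $W=U\otimes1$, with $U=(1+t\sigma_A)^{-1}$.

The operator $Y={\rm Tr}_A(U\sigma')$ satisfies $0\le Y\le\sigma_B'\le\sigma_B$, so ${\rm Tr}\,Y^2\le{\rm Tr}\,Y\sigma_B$. Likewise $\sigma_A'\le\sigma_A$ gives ${\rm Tr}\,\sigma_A'U\sigma_A'U\le{\rm Tr}\,\sigma_A'U^2\sigma_A$. Since $2U-U^2(1+t\sigma_A)=U$, the right side of (A.2) is at least

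$${\rm Tr}\,\sigma'\big(U\otimes(1-t\sigma_B)\big)=\Big\langle\frac{(1-tb)_+}{1+ta}\Big\rangle .$$

Insert this in (A.1), and use

$$\int_0^\infty\frac{dt}t\Big(\frac{(1-tb)_+}{1+ta}-\frac1{1+t}\Big)=-\log b-\Big(1+\frac ba\Big)\log\Big(1+\frac ab\Big)=-\log a-g(b/a).$$

This is the lower bound in (2.2).

For $r\le1$ we have $g(r)\le g(1)=\log4$. For $r\ge1$, the function $g(r)-\log r=(1+r)\log(1+1/r)$ decreases from $\log4$. Hence $-\log a-g(b/a)\ge\min(K_A,K_B)-\log4$.

If (2.1) holds with a factor $\kappa\geq1$, then (A.2) holds with $\kappa t$ in place of $t$ on the right. The same argument then loses $\log\kappa$.

**Theorem 2.** Take $Q=1$, and let $W$ be diagonal with entries $w=(1+t(a_i+b_\alpha))^{-1}$. By Cauchy–Schwarz,

$$\|{\rm Tr}_A(W\sigma)\|_2^2=\sum_\alpha\Big(\sum_iw\,p_{i\alpha}\Big)^2\le\langle w^2b\rangle .$$

The last trace in (A.2) equals $\langle w^2a\rangle$. So the right side of (A.2) is at least $\langle w\rangle$, and (A.1) gives $[S_{\rm E}]\ge-\langle\log(a+b)\rangle$.

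### A.2 Upper bounds

For a projector $P$ on $\mathcal H_A$, split

$$\rho_B=Y_1+Y_2,\qquad Y_1={\rm Tr}_A(P\rho),\qquad Y_2={\rm Tr}_A\big((1-P)\rho\big).$$

Both terms are positive. Because $P\Psi$ is a vector, $Y_1$ has the same non-zero eigenvalues as $P\rho_AP$. We charge $Y_1$ to $A$ and $Y_2$ to $B$. A classical analogue of this step is the minimum entropy orientation of a graph [15].

**Theorem 1.** Let $P$ be the spectral projector on $t\sigma_A>1$. The eigenvalues of $(1+tY_1)^{-1/2}Y_2(1+tY_1)^{-1/2}$ are at most those of $Y_2$. Therefore

$$\log\det(1+t\rho_B)\le\log\det(1+tP\rho_AP)+\log\det(1+tY_2).$$

By concavity of $\log\det$, the average of the first term is at most $\log\det(1+tP\sigma_A)$. The second term lies below its tangent at $\sigma_B$:

$$\log\det(1+tY_2)\le\log\det(1+t\sigma_B)+t\,{\rm Tr}\,(1+t\sigma_B)^{-1}(Y_2-\sigma_B).$$

Since $[Y_2]-\sigma_B=-{\rm Tr}_A(P\sigma)$, we find

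$$[\log\det(1+t\rho_B)]\le\Big\langle\frac{\log(1+tb)}b+1_{ta>1}\Big(\frac{\log(1+ta)}a-\frac t{1+tb}\Big)\Big\rangle .$$

Insert this in (A.1). The first term, together with $-\log(1+t)$, integrates to $-\log b$. The other two give

$$\int_1^\infty\frac{\log(1+u)}{u^2}\,du=\log4,\qquad-\int_{1/a}^\infty\frac{dt}{t(1+tb)}=-\log\Big(1+\frac ab\Big).$$

The sum is $\log4-\log(a+b)$, which is at most $\min(K_A,K_B)+\log4$. Condition (2.1) was not used.

**Theorem 2.** Let $P$ project on the chosen labels. Operator monotonicity of the logarithm gives ${\rm Tr}\,\eta(Y_1+Y_2)\le{\rm Tr}\,\eta(Y_1)+{\rm Tr}\,\eta(Y_2)$. Concavity of ${\rm Tr}\,\eta$ then yields

$$[S_{\rm E}]\le\sum_{i\in P}\eta(a_i)+\sum_\alpha\eta(b_\alpha\pi_\alpha).$$

Using $\eta(b\pi)=\pi\,\eta(b)+b\,\eta(\pi)$ gives (2.6). ∎

## B Constrained multiplicities in the thermodynamic limit

We treat the shell as a conditioned Gibbs state, the device used for partitions in [16]. The constants $c_j>0$ and all error terms are uniform in $A$.

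### B.1 The energy distribution of a set of modes

Let $\chi_X(s)=\langle e^{is\xi_X}\rangle_\beta$. For one mode, $r\ge2$ and real $s$, the $r$-th derivative of $\log\chi$ is bounded by $x^r\sum_{j\ge1}j^{r-1}e^{-jx}=O(e^{-x/2})$. For every set $X$, therefore,

$$\log\chi_X(s)=-\tfrac12C_Xs^2-\tfrac i6\gamma_Xs^3+O(Cs^4), \tag{B.1}$$

and this expansion may be differentiated twice.

In the same way, $\log\langle e^{\lambda\xi_X}\rangle_\beta=O(C\lambda^2)$ for $|\lambda|\le\frac12$. So $\xi_X/\sqrt C$ has bounded moments, and the event $|\xi_X|>\sqrt C\log C$ has probability smaller than any power of $1/C$. We call this event *exceptional*. It contributes negligibly to the average of any polynomial in the energies.

Call $X$ *large* if $S_X\ge S_\beta/3$. For large $X$ we claim that

$$|\chi_X(s)|\le e^{-c_1C\min(s^2,1)} \tag{B.2}$$

for $|s|\le c_2\ell$ in case (W), and for $|s|\le\ell=\pi/x_1$ in case (E). In particular, $C_X$ is of order $C$.

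To prove this, start from

$$|\chi_X(s)|^{-2}=\prod_X\Big(1+\frac{\sin^2(sx/2)}{\sinh^2(x/2)}\Big).$$

Choose a fixed band of values of $|k|/\ell$, bounded away from $0$ and $\infty$, outside which the modes carry less than $S_\beta/6$. Then $X$ has at least $c_3\ell^d$ modes in the band. There are three ranges of $s$.

- For $|s|$ below a small constant, each of these modes has $\sin^2(sx/2)\ge c_4s^2$.
- For larger $|s|\le c_2\ell$, consider the modes of the band with $sx$ within $\epsilon$ of $2\pi\mathbb Z$. They lie in $O(|s|)$ spherical shells, each containing $O(\ell^d(\epsilon/|s|+1/\ell))$ modes. For small $\epsilon$ and $c_2$, they number less than $c_3\ell^d/2$. Each of the others contributes a fixed factor greater than one.
- In case (E), the set $X$ contains of order $\ell$ disjoint pairs $(k,k+1)$ in the band. For each pair, $|\sin(sx_k/2)|+|\sin(sx_{k+1}/2)|\ge|\sin(sx_1/2)|$, which is bounded below for $c_2\ell\le|s|\le\ell$.

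This proves (B.2).

Now write $\vartheta(u)=\int\hat\vartheta(s)e^{isu}ds/2\pi$. In case (E) this holds on the lattice $x_1\mathbb Z$, with $\hat\vartheta=1_{|s|\le\ell}$. In case (W), $\hat\vartheta$ decays faster than any power, so the region $|s|>c_2\ell$ is negligible. In both cases $\hat\vartheta=1+O(s^2)$.

Fourier inversion with (B.1) and (B.2) gives, for large $X$ and uniformly in $y$,

$$R_X(y):=\langle\vartheta(\xi_X-y)\rangle_\beta=p_X(y)+O(C^{-3/2}), \tag{B.3}$$

$$p_X(y)=\frac{\varphi(y/\sqrt{C_X})}{\sqrt{C_X}}\Big(1+\frac{\gamma_X}{6C_X^{3/2}}\,{\rm He}_3(y/\sqrt{C_X})\Big).$$

Here ${\rm He}_3(z)=z^3-3z$, and in case (E) $y$ lies on the lattice of $\xi_X$. The error is bounded by a multiple of $\int(s^2+Cs^4+C^2s^6)e^{-c_5Cs^2}ds$.

We record three consequences. First, $R=(2\pi C)^{-1/2}(1+O(1/C))$. Second, $\xi_X$ falls in any unit interval with Gibbs probability $O(C^{-1/2})$. Third,

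$$\langle(\xi_X-y)\,\vartheta(\xi_X-y)\rangle_\beta=O(1/C). \tag{B.4}$$

In case (W), this holds because the transform of $u\vartheta(u)$ is $O(s)$. In case (E), the left side is zero.

### B.2 The modular Hamiltonians

Let $B$ be large. By (3.1), $\sigma_A$ is the Gibbs state of $A$ multiplied by $r=R_B(-\xi_A)/R$. Hence $K_A=S_A+\xi_A-\log r$.

By (B.3), $r=\tilde r+O(C^{-1/2})$, where $\tilde r=\sqrt{C/C_B}\,e^{-\xi_A^2/2C_B}$. In particular $r$ is bounded. The Gibbs bounds on probabilities for $\xi_A$ therefore also hold in $\sigma$, where moreover $\xi_B=-\xi_A+O(1)$. Define

$$\tilde K_A=S_A+\xi_A+\frac12\log\frac{C_B}C+\frac{\xi_A^2}{2C_B}.$$

We have $r|\log(r/\tilde r)|\le|r-\tilde r|\,(1+\log_+(r/\tilde r))$, and $\log_+(r/\tilde r)=O(1+\xi_A^2/C)$. It follows that

$$\langle|K_A-\tilde K_A|\rangle=\big\langle r|\log(r/\tilde r)|\big\rangle_\beta=O(C^{-1/2}). \tag{B.5}$$

The moments of $\xi_A$ in $\sigma$ are

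$$\langle\xi_A^j\rangle=\frac1{2\pi R}\int\hat\vartheta\,\chi\;\frac{(-i\partial_s)^j\chi_A}{\chi_A}\,ds ,$$

where $\chi=\chi_A\chi_B$. By (B.1),

$$-i\chi_A'/\chi_A=iC_As-\tfrac12\gamma_As^2+O(C|s|^3),$$

$$-\chi_A''/\chi_A=C_A-C_A^2s^2+O(C|s|+C^2|s|^3+C^2s^4).$$

Integrating against $e^{-Cs^2/2}(1-i\gamma s^3/6)$, with errors bounded as in (B.3), gives $\langle\xi_A\rangle=\mu+O(C^{-1/2})$ and $\langle\xi_A^2\rangle=\Gamma+O(C^{1/2})$. Therefore

$$\langle K_A\rangle=\bar S_A+O(C^{-1/2}). \tag{B.6}$$

### B.3 Away from the turning point

Suppose $S_A\le S_\beta/3$. Theorem 2, with $P$ the set of all labels, gives

$$0\le\langle K_A\rangle-[S_{\rm E}]\le\langle\log(1+e^{K_A-K_B})\rangle .$$

The function $\log(1+e^x)$ is increasing and 1-Lipschitz. By (B.5), we may replace $K_A$ by $\tilde K_A$ at a cost $O(C^{-1/2})$.

Since $R_A\le\sup\vartheta=O(C)$, we also have $K_B\ge S_B+\xi_B-O(\log C)$. Outside the exceptional event, the exponent is then at most $-S_\beta/3+O(\sqrt C\log C)$. Together with (B.6), this proves (3.2).

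### B.4 Through the turning point

Now both parts are large, so (B.5) and (B.6) hold for both. Put $y=\xi_A$ and $\delta=S_A-S_B+\frac12\log(C_B/C_A)$. In the state $\sigma$,

$$\Delta:=\tilde K_A-\tilde K_B=\delta+2y-\xi+\Big(f-\frac12\Big)\frac{y^2}\Gamma+O\Big(\frac{1+|y|}C\Big). \tag{B.7}$$

**The two bounds meet.** In Theorem 2 take $P=\{\delta+2y\le0\}$. Let $\varepsilon=-1$ on $P$ and $\varepsilon=+1$ elsewhere.

Because $\xi$ is bounded, $\pi_\alpha$ is $0$ or $1$ unless $\delta-2\xi_B=O(1)$. The last term of (2.6) is therefore $O(C^{-1/2})$. The remaining term of the upper bound is

$$\tfrac12\langle K_A+K_B\rangle-\tfrac12\langle\varepsilon(K_A-K_B)\rangle ,$$

and it exceeds the lower bound by exactly $\langle\log(1+e^{-\varepsilon(K_A-K_B)})\rangle$.

Replace $K_A-K_B$ by $\Delta$, using (B.5). Outside the exceptional event, $\varepsilon\Delta=|\delta+2y|+O(\log^2C)$. The logarithm is thus $O(1/C)$ unless $|\delta+2y|=O(\log^2C)$. That event has probability $O(C^{-1/2}\log^2C)$, and on it the logarithm is $O(\log^2C)$. Hence

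$$[S_{\rm E}]=\tfrac12(\bar S_A+\bar S_B)-\tfrac12\langle\varepsilon\Delta\rangle+O(C^{-1/2}\log^4C). \tag{B.8}$$

**Reduction to an integral.** By (B.4), $\langle\varepsilon\xi\rangle=O(C^{-1/2})$. Define

$$h(y)=|\delta+2y|-|\delta|+\Big(f-\frac12\Big)\frac{\varepsilon\,y^2}\Gamma,\qquad F(y)=\frac{h(y)\,p_B(-y)}R .$$

Since $h=O(|y|+y^2/C)$, equations (B.3) and (B.7) give

$$\langle\varepsilon\Delta\rangle=|\delta|+\langle F(\xi_A)\rangle_\beta+O(C^{-1/2}).$$

Away from $y_0=-\delta/2$, we have $F'=O(1)$ and $F''=O(C^{-1/2})$. At $y_0$, the function $F$ has a bounded jump. Also $\int|F|=O(C)$.

In case (W), $\vartheta$ has mean zero. So $F*\vartheta-F$ is $O(C^{-1/2})$ except within a bounded distance of $y_0$, where it is $O(1)$. Therefore $\langle F\rangle_\beta=\int FR_A\,dy+O(C^{-1/2})$.

In case (E), $\langle F\rangle_\beta$ is exactly a Riemann sum for $FR_A$, with step $x_1=O(1/C)$. The function $Fp_A$ has bounded total variation.

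In both cases, (B.3) gives

$$\langle F(\xi_A)\rangle_\beta=\int h(y)\,\frac{p_A(y)\,p_B(-y)}R\,dy+O(C^{-1/2}).$$

**The integral.** With $z=y/\sqrt\Gamma$, multiplying out the two densities gives

$$\frac{p_A(y)\,p_B(-y)}R=\frac{\varphi(z)}{\sqrt\Gamma}\Big(1+\frac{\mu z}{\sqrt\Gamma}+\frac{\gamma_*{\rm He}_3(z)}{6\Gamma^{3/2}}+O\Big(\frac{1+z^6}C\Big)\Big).$$

Integration by parts shows that $\int|\zeta+z|\,{\rm He}_j(z)\varphi(z)\,dz=\Lambda^{(j)}(\zeta)$. Evaluating all functions at $\zeta_0=\delta/(2\sqrt\Gamma)$, we obtain

$$\langle\varepsilon\Delta\rangle=2\sqrt\Gamma\,\Lambda+\Big(2\mu+f-\frac12\Big)\Lambda'+\Big(\frac{\gamma_*}{3\Gamma}+f-\frac12\Big)\Lambda'''+O(C^{-1/2}).$$

Finally, $\bar S_A-\bar S_B=\delta+2\mu+f-\frac12$. The $\Lambda'$ term therefore shifts $\zeta_0$ to $\zeta$, with error $O(C^{-1/2})$. Substituting in (B.8) and using $\Lambda'''(\zeta)=-2\zeta\varphi(\zeta)$ gives (3.3). ∎
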